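\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts,amsthm}
\usepackage[margin=1.25in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lem]{Remark}
\numberwithin{lem}{section}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Qd}{\mathbb{Q}^d}
\newcommand{\ep}{\varepsilon}
\newcommand{\barH}{\overline{H}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\USC}{USC}
\DeclareMathOperator{\BUC}{BUC}

\begin{document}

\title[A short proof of stochastic homogenization]{A short proof of stochastic homogenization for viscous Hamilton-Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

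\begin{abstract}
We give a short proof of the theorem of Armstrong and Tran on the almost sure homogenization of convex, possibly degenerate, viscous Hamilton-Jacobi equations in stationary ergodic media under an averaged coercivity condition. The proof takes the supremum, over all discount rates, of suitably shifted solutions of the approximate cell problem. When this supremum is finite, it gives the upper bound. When it is infinite, it produces a subcorrector, which gives the lower bound. No metric problem, subadditive ergodic theorem or control formula is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and informal summary of the argument}

This paper concerns the limit $\ep\to0$ in the equation
\begin{equation}\label{e.VHJ}
u^\ep_t-\ep\tr\left(A\left(\frac x\ep\right)D^2u^\ep\right)+H\left(Du^\ep,\frac x\ep\right)=0\quad\mbox{in }\Rd\times(0,\infty),
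\end{equation}
where the coefficients are stationary and ergodic, $A\geq0$ may be degenerate, and $H$ is convex and superlinear in the gradient. Homogenization is the assertion that $u^\ep$ converges, with probability one, to the solution of a deterministic equation $u_t+\barH(Du)=0$.

For $A\equiv0$ this is due to Souganidis~\cite{S} and Rezakhanlou and Tarver~\cite{RT}. The viscous case was settled by Lions and Souganidis~\cite{LS1}, using control formulas and the subadditive ergodic theorem, and by Kosygina, Rezakhanlou and Varadhan~\cite{KRV}, using controlled diffusions and a minimax argument. Lions and Souganidis~\cite{LS2} later found a much shorter argument based on weak limits; a variant appears in Cardaliaguet and Souganidis~\cite{CS}. As explained in~\cite{AS1,CS}, it gives only convergence in probability. To reach almost sure convergence, Armstrong and Souganidis~\cite{AS1,AS2} returned to the subadditive ergodic theorem, which they applied to the \emph{metric problem}. Armstrong and Tran~\cite{AT1} based the whole proof on that problem, and obtained a theorem which needs neither uniform coercivity nor mixing.

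\smallskip

Our purpose is to prove the theorem of~\cite{AT1}, in its full generality, with the tools of~\cite{LS2} and one additional observation. Let $v^\ep$ solve the \emph{approximate cell problem}
\begin{equation}\label{e.cell}
\ep v^\ep-\tr\left(A(y)D^2v^\ep\right)+H(p+Dv^\ep,y)=0\quad\mbox{in }\Rd.
\end{equation}
The main task is to show that $\ep v^\ep$ converges almost surely to a constant $-\barH(p)$, uniformly on balls of radius $O(1/\ep)$. We define $-\barH(p)$ to be $\limsup_{\ep\to0}\ep v^\ep(0)$ and consider, for $\mu\in\R$, the stationary field
\begin{equation}\label{e.W}
W(y):=\sup_{0<\ep\leq1}\left(v^\ep(y)+\frac\mu\ep\right).
\end{equation}
If $\mu<\barH(p)$, then $W$ is finite. Being stationary, with a sufficiently integrable gradient, it grows sublinearly. The inequality $\ep v^\ep\leq-\mu+\ep W$ is then the required upper bound, already in its uniform form. If $\mu>\barH(p)$, then $W\equiv+\infty$. Now a maximum of finitely many of the functions in~\eqref{e.W} is a subsolution of
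\begin{equation*}
-\tr\left(A(y)D^2\chi\right)+H(p+D\chi,y)\leq\mu
\end{equation*}
wherever it is positive, and these maxima eventually become positive on any given ball. A weak limit of their gradients therefore yields a sublinear subsolution in all of $\Rd$, that is, a \emph{subcorrector}. This gives the lower bound.

\smallskip

Compared with~\cite{AT1}, the argument dispenses with the metric problem and its shape theorem, the Egorov argument for passing from pointwise to uniform limits, the geometry of the level sets of $\barH$, and the separate treatment of $\min\barH$. What replaces them is Section~\ref{s.cell} below. We use no statement from~\cite{AT1}. The results we quote are listed in Section~\ref{ss.quoted}: they are the ordinary ergodic theorem and four deterministic facts, on which~\cite{AT1} relies as well. The proof is qualitative, and we do not claim that it can be quantified as that of~\cite{AT1} was in~\cite{AC}.

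\smallskip

The closest earlier argument is that of~\cite{LS2}, as adapted to unbounded media in~\cite{AS1}. From it come the construction of subcorrectors by weak limits and their use for lower bounds. There the weak limit is taken along the $v^\ep$ themselves, and so it does not detect values of $\ep$ which are exceptional for a particular realization. The supremum~\eqref{e.W} does detect them. It is modeled on Garsia's proof~\cite{G} of the maximal ergodic theorem, and on the related proof of Birkhoff's theorem which asks whether the supremum of the ergodic sums is finite (see~\cite[Section~4.1]{KH}). A similar object, a convergent sum of partition functions over all time horizons, is used in~\cite{RSY} to derive variational formulas for polymer free energies. To our knowledge, the use of~\eqref{e.W} to prove homogenization is new. The final passage from~\eqref{e.cell} to~\eqref{e.VHJ} is not new: it is a condensed form of the perturbed test function argument of Evans~\cite{E}, as modified in~\cite{AS1,AT1}.

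\subsection{Statement of the main result}

The hypotheses are those of~\cite{AT1}. Fix $q>1$, $n\in\N$, $\Lambda_1\geq1$ and $\Lambda_2\geq0$. The diffusion matrix is $A=\frac12\sigma^t\sigma$, where $\sigma:\Rd\to\R^{n\times d}$ satisfies
\begin{equation}\label{e.sig}
|\sigma(y)|\leq\Lambda_2\quad\mbox{and}\quad|\sigma(y)-\sigma(z)|\leq\Lambda_2|y-z|\qquad\mbox{for all }y,z\in\Rd.
\end{equation}
The Hamiltonian $H:\Rd\times\Rd\to\R$ is such that
\begin{equation}\label{e.convex}
H(\cdot,y)\ \mbox{is convex for every }y\in\Rd,
\end{equation}
and for each $R>0$ there are $a_R\in(0,1]$ and $M_R\geq1$ such that, for $p,\hat p\in\Rd$ and $y,z\in B_R$,
\begin{gather}
a_R|p|^q-M_R\leq H(p,y)\leq\Lambda_1(|p|^q+1),\label{e.growth}\\
|H(p,y)-H(p,z)|\leq(\Lambda_1|p|^q+M_R)|y-z|,\label{e.Hy}\\
|H(p,y)-H(\hat p,y)|\leq\Lambda_1(|p|+|\hat p|+1)^{q-1}|p-\hat p|.\label{e.Hp}
\end{gather}
Let $\Omega$ be the set of pairs $\omega=(\sigma,H)$ satisfying \eqref{e.sig}--\eqref{e.Hp}, and $\F$ the $\sigma$--algebra generated by the point evaluations. Translations act on $\Omega$ by $\tau_z\omega:=(\sigma(\cdot+z),H(\cdot,\cdot+z))$. We consider a probability measure $\P$ on $(\Omega,\F)$ which is \emph{stationary and ergodic}:
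\begin{equation}\label{e.erg}
\mbox{each $\tau_z$ preserves $\P$, and events invariant under all $\tau_z$ have probability $0$ or $1$.}
\end{equation}
The constants $a_1$ and $M_1$ are random variables, and the \emph{weak coercivity} condition is that, for some $\alpha>d$,
\begin{equation}\label{e.wk}
\E[K^\alpha]<\infty,\qquad\mbox{where}\quad K:=\left(\frac{\Lambda_2}{a_1}\right)^{2/(q-1)}+\left(\frac{M_1}{a_1}\right)^{1/q}.
\end{equation}

Given $g\in\BUC(\Rd)$, we set $u^\ep(\cdot,0,g):=g$ and, as in~\cite{AT1}, for $t>0$,
\begin{multline}\label{e.uep}
u^\ep(x,t,g):=\sup\Big\{w(x,t)\,:\,w\in\USC(\Rd\times[0,t])\mbox{ is a subsolution of~\eqref{e.VHJ} in }\Rd\times(0,t),\\
w(\cdot,0)\leq g\ \mbox{ and }\ \limsup_{|y|\to\infty}\sup_{0<s\leq t}|y|^{-1}w(y,s)=0\Big\}.
\end{multline}
Here the values of $w$ at the final time are understood to be its upper limits from earlier times, since otherwise nothing would constrain them. We check in Lemma~\ref{l.wp} that, almost surely, $u^\ep$ is a continuous solution of~\eqref{e.VHJ}.

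\begin{thm}[{\cite[Theorem 1]{AT1}}]\label{t.main}
Assume~\eqref{e.erg} and~\eqref{e.wk}. Then there are a convex function $\barH\in C(\Rd)$ and constants $C,c>0$ with
\begin{equation}\label{e.Hbar}
c(|p|^q-C)\leq\barH(p)\leq C(|p|^q+1),
\end{equation}
and an event of probability one on which, for every $g\in\BUC(\Rd)$ and $R>0$,
\begin{equation*}
\lim_{\ep\to0}\ \sup_{(x,t)\in B_R\times[0,R)}|u^\ep(x,t,g)-u(x,t,g)|=0.
\end{equation*}
Here $u$ is the unique solution, bounded on $\Rd\times[0,T]$ for each $T>0$, of
\begin{equation}\label{e.hom}
u_t+\barH(Du)=0\quad\mbox{in }\Rd\times(0,\infty),\qquad u(\cdot,0)=g.
\end{equation}
\end{thm}

\subsection{Conventions and quoted results}\label{ss.quoted}

Differential inequalities are meant in the viscosity sense. We refer to~\cite{CIL} for stability, Perron's method and half-relaxed limits. Throughout, $0<\ep\leq1$, and we abbreviate
\begin{equation*}
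F^\ep[w]:=-\ep\tr\left(A\left(\frac x\ep\right)D^2w\right)+H\left(Dw,\frac x\ep\right),\qquad F:=F^1.
\end{equation*}
The letters $C,c$ denote positive deterministic constants, independent of $\ep$ and $p$. We call $\chi$ \emph{sublinear} if it is continuous on $\Rd$ and $\chi(y)/|y|\to0$ as $|y|\to\infty$. A random field $f$ is \emph{stationary} if $f(y+z,\omega)=f(y,\tau_z\omega)$ identically.

The following deterministic facts are proved in~\cite{AT2}; the numbering is that of the arXiv version. They hold for every pair $(\sigma,H)$ satisfying \eqref{e.sig}--\eqref{e.Hp}, whatever the values of the parameters.

\begin{enumerate}
\item[(P1)] \emph{Comparison} (Theorem 2.3, rescaled). Let $U\subseteq\Rd$ be open and $u,-v\in\USC(\overline U\times[0,T))$, with $u_t+F^\ep[u]\leq0\leq v_t+F^\ep[v]$ in $U\times(0,T)$. Suppose that $v$ is bounded below, that $u\leq o(|x|)$ as $|x|\to\infty$ uniformly in $t$, and that $u\leq v$ if $t=0$ or $x\in\partial U$. Then $u\leq v$.

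\smallskip
\item[(P2)] \emph{Convex combinations} (Lemma 2.4 and Remark 2.6). If $u_i$ and $f_i$ are continuous and $F[u_i]\leq f_i$ in an open set for $i=1,2$, then $F[\lambda u_1+(1-\lambda)u_2]\leq\lambda f_1+(1-\lambda)f_2$ there, for every $\lambda\in[0,1]$.

\smallskip
\item[(P3)] \emph{Interior Lipschitz estimate} (Theorem 3.1, applied to $4u(\cdot/4)$). If $u\in C(\overline B_{1/2})$ solves $\ep u+F[u]=0$ in $B_{1/2}$, then, with $C=C(d,q,\Lambda_1)$,
\begin{equation*}
\Lip(u;B_{1/4})\leq C\left(\frac{\Lambda_2}{a_1}\right)^{2/(q-1)}+C\left(\frac{M_1+\sup_{B_{1/2}}|\ep u|}{a_1}\right)^{1/q}.
\end{equation*}

\item[(P4)] \emph{Maximal solutions} (Theorem 6.1). The pointwise supremum of all subsolutions $v\in\USC(\Rd)$ of $\ep v+F[v]=0$ in $\Rd$ is a locally Lipschitz solution.
\end{enumerate}

We use the ergodic theorem in the following form (see~\cite[Section 7.1]{JKO}): if $f\in L^\alpha(\Omega)$, then, almost surely, $x\mapsto f(\tau_{x/\ep}\omega)$ converges to $\E[f]$ weakly in $L^\alpha(B_1)$ as $\ep\to0$.

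\subsection{Outline of the paper}

Section~\ref{s.basic} collects elementary bounds. In Section~\ref{s.cell}, which contains the new argument, we homogenize the approximate cell problem. Theorem~\ref{t.main} is deduced in Section~\ref{s.hom}.

\section{Preliminary estimates}\label{s.basic}

In this section we record a consequence of convexity and the basic properties of~\eqref{e.cell}. The estimates are of a standard kind (compare~\cite{AS1,AT1}) and hold for every $\omega\in\Omega$.

\subsection{Smooth perturbations}

Set $k(L):=d\Lambda_2^2L+\Lambda_1(L^q+1)$. By~\eqref{e.sig} and~\eqref{e.growth}, a smooth function $\phi$ satisfies
\begin{equation}\label{e.k}
F^\ep[\phi]\leq k(L)\qquad\mbox{wherever}\quad|D\phi|\leq L\ \mbox{ and }\ \ep|D^2\phi|\leq L,
\end{equation}
where $|D^2\phi|$ is the operator norm. We often apply this to multiples of
\begin{equation*}
\rho(x):=(1+|x|^2)^{1/2}-1,\qquad\mbox{for which}\quad|D\rho|\leq1\ \mbox{ and }\ |D^2\rho|\leq1.
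\end{equation*}
If $z$ and $f$ are continuous and $\phi$ is smooth, then
\begin{equation}\label{e.pert}
\begin{aligned}
F^\ep[z]\leq f,\ \ 0<\lambda<1&\quad\Longrightarrow\quad F^\ep[\lambda z+(1-\lambda)\phi]\leq\lambda f+(1-\lambda)F^\ep[\phi],\\
F^\ep[z]\geq f,\ \ \lambda>1&\quad\Longrightarrow\quad F^\ep[\lambda z+(1-\lambda)\phi]\geq\lambda f+(1-\lambda)F^\ep[\phi].
\end{aligned}
\end{equation}
For smooth $z$ this is the convexity of $H$. The general case follows because every test function for $\lambda z+(1-\lambda)\phi$ has the form $\lambda\varphi+(1-\lambda)\phi$, with $\varphi$ a test function for $z$.

\subsection{Basic properties of~\eqref{e.cell}}

For each $p\in\Rd$, the Hamiltonian $H(p+\cdot,\cdot)$ satisfies \eqref{e.convex}--\eqref{e.Hp} with different constants. Hence (P4) provides a solution $v^\ep(\cdot,p)$ of~\eqref{e.cell} which lies above every subsolution. Its rescaling $w^\ep(x,p):=\ep v^\ep(x/\ep,p)$ is the maximal solution of
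\begin{equation}\label{e.macro}
w^\ep+F^\ep[p\cdot x+w^\ep]=0\quad\mbox{in }\Rd.
\end{equation}
Maximality implies that $v^\ep(\cdot,p)$ is stationary and, in view of (P2), that $v^\ep(y,\cdot)$ is concave. Comparing with a constant subsolution, we also get
\begin{equation}\label{e.lower}
\ep v^\ep(\cdot,p)\geq-\beta,\qquad\mbox{where}\quad\beta:=\Lambda_1(|p|^q+1).
\end{equation}
If $0<\delta<\ep$, then $v:=v^\ep+\beta/\ep-\beta/\delta$ satisfies $\delta v+F[p\cdot y+v]=(\delta-\ep)(v^\ep+\beta/\ep)\leq0$, so that $v\leq v^\delta$. It follows that
\begin{equation}\label{e.rat}
v^\ep\leq\liminf_{\delta\uparrow\ep}v^\delta.
\end{equation}
Thus the supremum in~\eqref{e.W}, and likewise $\limsup_{\ep\to0}\ep v^\ep$, may be computed along rational $\ep$.

The next lemma gives local bounds which are uniform in $\ep$.

\begin{lem}\label{l.est}
There is $C=C(d,q,\Lambda_1,\Lambda_2)$ such that $v^\ep=v^\ep(\cdot,p)$ satisfies
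\begin{equation}\label{e.sup}
\sup_{B_{1/2}}|\ep v^\ep|\leq C(1+|p|)^qa_1K^q
\end{equation}
and
\begin{equation}\label{e.lip}
\Lip(p\cdot y+v^\ep;B_{1/4})\leq CK+Ca_1^{-1/q}\Big(\ep|p|+\sup_{B_{1/2}}|\ep v^\ep|\Big)^{1/q}\leq C(1+|p|)K.
\end{equation}
\end{lem}

\begin{proof}
Let $\phi(y):=(1-|y|^2)^{-1/(q-1)}$. Near $\partial B_1$, the quantities $|D^2\phi|$ and $|D\phi|^q$ are comparable to $\phi^{2q-1}$ and $\phi^{q^2}$, respectively. Since $2q-1\leq q^2$, we have $\tr(AD^2\phi)\leq C_1\Lambda_2^2(1+|D\phi|^q)$ in $B_1$, for some $C_1(d,q)$. With $\kappa:=1+(C_1\Lambda_2^2/a_1)^{1/(q-1)}$, the lower bound in~\eqref{e.growth} gives
\begin{equation*}
F[\kappa\phi]\geq-M_1-C_1\Lambda_2^2\kappa\quad\mbox{in }B_1.
\end{equation*}
The function $p\cdot y+v^\ep-\kappa\phi$ attains its maximum over $B_1$ at some point $y_0$, where the equation yields $\ep v^\ep(y_0)\leq M_1+C\kappa$. In $B_{1/2}$ we have $v^\ep\leq v^\ep(y_0)+2|p|+C\kappa$. As $1\leq M_1+\kappa\leq Ca_1K^q$, these bounds and~\eqref{e.lower} prove~\eqref{e.sup}.

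For the first inequality of~\eqref{e.lip}, apply (P3) to $u:=p\cdot y+|p|+v^\ep$ and the Hamiltonian $H(\cdot,y)-\ep(p\cdot y+|p|)_+$. The latter satisfies \eqref{e.convex}--\eqref{e.Hp}, with $M_R$ replaced by $M_R+(R+1)\ep|p|$. The second inequality follows from~\eqref{e.sup} and $a_1^{-1/q}\leq K$.
\end{proof}

By stationarity, the same bounds hold around any point $y$, with $a_1$ and $K$ evaluated at $\tau_y\omega$. Covering a ball by finitely many balls of radius $1/4$, we find that, for every $\omega$ and $p$,
\begin{equation}\label{e.equi}
\{v^\ep(\cdot,p)\}_{0<\ep\leq1}\ \mbox{is equi-Lipschitz on every ball.}
\end{equation}

\begin{remark}[Measurability]
We work with the completion of $\F$, with respect to which $v^\ep(y,p)$ is measurable. To see this, note that $\F$ is the Borel $\sigma$--algebra for locally uniform convergence. Let $E$ be the set of $\omega$ for which~\eqref{e.growth} and~\eqref{e.Hy} hold, for every $R\in\N$, with $a_R^{-1}=M_R=N_R$. This set is closed, and a suitable choice of the numbers $N_R$ makes $\P[E]$ as close to one as we wish. For $\omega\in E$, the functions $v^\ep(\cdot,p,\omega)$ are locally equibounded and equi-Lipschitz by Lemma~\ref{l.est}. Stability and maximality then show that $\omega\mapsto v^\ep(y,p,\omega)$ is upper semicontinuous on $E$.
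\end{remark}

\section{Homogenization of the approximate cell problem}\label{s.cell}

From now on we assume~\eqref{e.erg} and~\eqref{e.wk}. In this section we establish the alternative for $W$ described in the introduction, and read off from it the almost sure limit of $w^\ep$.

\subsection{The supremum over discount rates}

We begin with the compactness argument of~\cite{LS2}, written with Mazur's lemma as in~\cite{AS2} (see also~\cite{MZZ}). The sublinearity of functions with stationary, mean-zero gradients is classical; see~\cite{Koz,AS1}. We include the proof, which is the only place where $\alpha>d$ is needed.

\begin{lem}\label{l.compact}
Let $\{W_N\}_{N\in\N}$ be stationary random fields such that $\Lip(W_N;B_{1/4})\leq C_0K$ for a constant $C_0$ and all $N$ and $\omega$. Then there are finite convex combinations $Z_j$ of $\{W_N\}_{N\geq j}$ such that, almost surely, $Z_j-Z_j(0)$ converges locally uniformly to a sublinear function $\chi$.
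\end{lem}

\begin{proof}
By stationarity and the theorems of Rademacher and Fubini, $f_N:=DW_N(0)$ exists almost surely, and $|f_N|\leq C_0K$. We claim that $\E[f_N]=0$. Let $T_m$ denote truncation at the levels $\pm m$. For $y\in B_{1/4}$, the random variable $T_m(W_N(y))-T_m(W_N(0))$ has mean zero and is dominated by $C_0K|y|$. The claim follows by sending $m\to\infty$ and then differentiating at $y=0$, using dominated convergence both times.

A subsequence of $\{f_N\}$ converges weakly in $L^\alpha(\Omega;\Rd)$ to some $f$ with $\E[f]=0$. By Mazur's lemma, we may choose $Z_j$ as in the statement with $\E\left[|DZ_j(0)-f|^\alpha\right]\leq2^{-j}$. Then, for every $R>0$,
\begin{equation*}
\E\bigg[\sum_{j\geq1}\int_{B_R}|DZ_j(y)-f(\tau_y\omega)|^\alpha\,dy\bigg]\leq|B_R|.
\end{equation*}
Hence, by Morrey's inequality, $Z_j-Z_j(0)$ almost surely converges locally uniformly to a function $\chi\in W^{1,\alpha}_{\mathrm{loc}}(\Rd)$ with $\chi(0)=0$ and $D\chi(y)=f(\tau_y\omega)$.

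According to the ergodic theorem, the gradients of $\ep\chi(\cdot/\ep)$ almost surely tend to zero weakly in $L^\alpha(B_1)$. These functions vanish at the origin and $W^{1,\alpha}(B_1)$ embeds compactly in $C(\overline B_1)$, so they tend to zero uniformly in $B_1$. That is, $\chi$ is sublinear.
\end{proof}

The following lemma is the key step of the proof.

\begin{lem}\label{l.key}
Fix $p\in\Rd$ and $\mu\in\R$, and define $W$ by~\eqref{e.W} with $v^\ep=v^\ep(\cdot,p)$. Then, almost surely, one of the following holds:
\begin{enumerate}
\item[(i)] $W$ is finite and sublinear;
\item[(ii)] $W\equiv+\infty$, and there is a sublinear $\chi$ such that $F[p\cdot y+\chi]\leq\mu$ in $\Rd$.
\end{enumerate}
\end{lem}

\begin{proof}
Enumerate the rationals of $(0,1]$ as $\ep_1,\ep_2,\ldots$ and set
\begin{equation*}
V_i:=v^{\ep_i}+\frac\mu{\ep_i},\qquad W_N:=\max_{1\leq i\leq N}V_i.
\end{equation*}
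Then $W_N\uparrow W$ by~\eqref{e.rat}. Taking maxima preserves both stationarity and Lipschitz bounds. In view of~\eqref{e.lip}, we may therefore apply Lemma~\ref{l.compact} to $\{W_N\}$, obtaining $Z_j$ and $\chi$.

If $W(0)<\infty$, then $W$ is finite everywhere by~\eqref{e.equi}. Since $W_j\leq Z_j\leq W$, we have $\chi=W-W(0)$, and (i) holds.

If $W(0)=\infty$, then $W_N\to\infty$ locally uniformly, again by~\eqref{e.equi}. We claim that
\begin{equation}\label{e.key}
F[p\cdot y+W_N]\leq\mu\quad\mbox{in }\{W_N>0\}.
\end{equation}
Indeed, \eqref{e.cell} says that $F[p\cdot y+V_i]=\mu-\ep_iV_i$. A smooth function $\varphi$ which touches $p\cdot y+W_N$ from above at $y_0$ also touches $p\cdot y+V_i$ from above there, for any $i\leq N$ with $V_i(y_0)=W_N(y_0)$. Hence $F[\varphi](y_0)\leq\mu-\ep_iW_N(y_0)$, which proves~\eqref{e.key}.

Now fix $R>0$. If $j$ is large, then $W_N>0$ in $B_R$ for all $N\geq j$, and so $F[p\cdot y+Z_j]\leq\mu$ in $B_R$ by~\eqref{e.key} and (P2). Subtracting the constant $Z_j(0)$ and sending $j\to\infty$, we obtain (ii) by stability.
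\end{proof}

\subsection{Identification of the effective Hamiltonian}

The two cases of Lemma~\ref{l.key} give matching bounds on $w^\ep$ from above and below.

\begin{prop}\label{p.cell}
There are a convex $\barH\in C(\Rd)$ satisfying~\eqref{e.Hbar} and an event $\Omega_0$ of probability one on which, for every $p\in\Rd$,
\begin{equation}\label{e.conv}
w^\ep(\cdot,p)\to-\barH(p)\quad\mbox{locally uniformly in $\Rd$ as }\ep\to0.
\end{equation}
Moreover, on $\Omega_0$, the function $w^\ep(\cdot,0)$ is sublinear for every $\ep\in(0,1]$.
\end{prop}

\begin{proof}
In the first two steps $p$ is fixed. The random variable $\limsup_{\ep\to0}\ep v^\ep(0,p)$ is finite by~\eqref{e.sup} and translation invariant by~\eqref{e.equi}. By ergodicity it is almost surely equal to a constant, which we denote by $-\barH(p)$.

\smallskip

\emph{Step 1.} The upper bound. Let $\mu<\barH(p)$. Almost surely, $v^\ep(0)+\mu/\ep$ is negative for all small $\ep$, and by~\eqref{e.sup} it is bounded over the remaining $\ep$. Thus $W(0)<\infty$, and $W$ is sublinear by Lemma~\ref{l.key}. The definition of $W$ gives
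\begin{equation}\label{e.upper}
w^\ep(x,p)\leq-\mu+\ep W\left(\frac x\ep\right)\qquad\mbox{for all }x\in\Rd\mbox{ and }\ep\in(0,1].
\end{equation}
Therefore $\limsup_{\ep\to0}\sup_{B_R}w^\ep(\cdot,p)\leq-\mu$ for every $R$. From~\eqref{e.upper} and~\eqref{e.lower} we also see that each $w^\ep(\cdot,p)$ is sublinear.

\smallskip

\emph{Step 2.} The lower bound. Let $\mu>\barH(p)$. Almost surely, $\limsup_{\ep\to0}(\ep v^\ep(0)+\mu)>0$, so $W(0)=\infty$. Take $\chi$ from Lemma~\ref{l.key}(ii), fix $\lambda\in(0,1)$ and set
\begin{equation*}
\zeta^\ep(x):=\lambda\ep\chi\left(\frac x\ep\right)-(1-\lambda)(1+\rho(x)).
\end{equation*}
By~\eqref{e.k} and~\eqref{e.pert}, with $\phi=p\cdot x-1-\rho$,
\begin{equation*}
F^\ep[p\cdot x+\zeta^\ep]\leq\nu:=\lambda\mu+(1-\lambda)k(|p|+1)\quad\mbox{in }\Rd.
\end{equation*}
Since $\chi$ is sublinear, $\zeta^\ep\leq0$ in $\Rd$ for all small $\ep$. For such $\ep$, the function $\zeta^\ep-\nu$ is a subsolution of~\eqref{e.macro}, and so it lies below $w^\ep(\cdot,p)$. Sending $\ep\to0$ and then $\lambda\to1$, we get $\liminf_{\ep\to0}\inf_{B_R}w^\ep(\cdot,p)\geq-\mu$ for every $R$.

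Letting $\mu$ tend to $\barH(p)$ along a sequence from each side, we conclude that~\eqref{e.conv} holds almost surely for each fixed $p$.

\smallskip

\emph{Step 3.} All $p$ at once. As $w^\ep(0,\cdot)$ is concave, $\barH$ is convex, and hence continuous. Let $\Omega_0$ be an event of probability one on which the conclusions of Steps 1 and 2 hold for all $p\in\Qd$. On $\Omega_0$, if $\ep_j\to0$ and $\{x_j\}$ is bounded, the concave functions $w^{\ep_j}(x_j,\cdot)$ converge to $-\barH$ on $\Qd$. Finite concave functions which converge on a dense set converge everywhere~\cite[Theorem~10.8]{R}. This gives~\eqref{e.conv} for every $p$.

\smallskip

\emph{Step 4.} The growth of $\barH$. The upper bound in~\eqref{e.Hbar} follows from~\eqref{e.lower}. By the first inequality of~\eqref{e.lip} and $a_1^{-1/q}\leq K$, we have, for almost every $x\in B_1$,
\begin{equation*}
|p+Dw^\ep(x,p)|\leq CK(\tau_{x/\ep}\omega)\Big(1+\ep|p|+\sup_{B_2}|w^\ep(\cdot,p)|\Big)^{1/q}.
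\end{equation*}
We integrate over $B_1$ and send $\ep\to0$. Since $\int_{B_1}Dw^\ep\,dx\to0$ by~\eqref{e.conv} and the divergence theorem, the ergodic theorem yields
\begin{equation*}
|p|\leq C\,\E[K]\left(1+|\barH(p)|\right)^{1/q}.
\end{equation*}
Thus $|\barH(p)|\geq c|p|^q-1$. The negative part of the convex function $\barH$ grows at most linearly and $q>1$, so the lower bound in~\eqref{e.Hbar} follows.
\end{proof}

\section{Homogenization: the proof of Theorem~\ref{t.main}}\label{s.hom}

The rest of the argument is deterministic. We fix $\omega\in\Omega_0$ and $g\in\BUC(\Rd)$, and omit $g$ from the notation.

\subsection{Barriers and well-posedness}

We borrow from~\cite{AT1} the idea of building supersolutions from $e^tw^\ep$. One family of barriers suffices to control both the growth of $u^\ep$ and its initial values. Set
\begin{equation*}
z^\ep:=w^\ep(\cdot,0)+\Lambda_1.
\end{equation*}
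This function is nonnegative by~\eqref{e.lower}, is sublinear by Proposition~\ref{p.cell}, and solves $F^\ep[z^\ep]=\Lambda_1-z^\ep$.

\begin{lem}\label{l.wp}
The function $u^\ep$ is continuous on $\Rd\times[0,\infty)$ and solves~\eqref{e.VHJ}. For every $x_0\in\Rd$ and $L\geq0$ we have $V_-\leq u^\ep\leq V_+$, where, with $\rho_0:=\rho(\cdot-x_0)$,
\begin{align*}
V_-(x,t)&:=\inf_{\Rd}(g+L\rho_0)-L\rho_0(x)-k(L)t,\\
V_+(x,t)&:=\sup_{\Rd}(g-2z^\ep-L\rho_0)+2e^tz^\ep(x)+L\rho_0(x)+k(L)t.
\end{align*}
\end{lem}

\begin{proof}
Clearly $V_-\leq g\leq V_+$ at $t=0$, and $V_-$ is a subsolution of~\eqref{e.VHJ} by~\eqref{e.k}. For fixed $t$, we apply~\eqref{e.k} and~\eqref{e.pert} with $\lambda=2e^t\geq2$ and $\phi=-L\rho_0/(\lambda-1)$ to get
\begin{equation*}
F^\ep[V_+(\cdot,t)]\geq\lambda(\Lambda_1-z^\ep)-(\lambda-1)\,k\Big(\frac L{\lambda-1}\Big)\geq-\lambda z^\ep-k(L)=-\partial_tV_+.
\end{equation*}
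As $V_+$ is smooth in $t$, it is a supersolution. It is also bounded below.

Let $\mathcal S$ be the set of subsolutions $w\in\USC(\Rd\times[0,\infty))$ of~\eqref{e.VHJ} such that $w(\cdot,0)\leq g$ and $w\leq o(|x|)$ locally uniformly in $t$. Let $U$ be the pointwise supremum of $\mathcal S$. Then $V_-\in\mathcal S$, and (P1) gives $V_-\leq U\leq V_+$. Taking $L=0$, we see that $U$ is bounded below and $o(|x|)$, locally uniformly in $t$. The barriers are continuous and $V_\pm(x_0,0)\to g(x_0)$ as $L\to\infty$, so the semicontinuous envelopes $U^*$ and $U_*$ both equal $g$ at $t=0$.

By Perron's method~\cite[Section~4]{CIL}, $U^*\in\mathcal S$ and $U_*$ is a supersolution. Hence $U^*\leq U_*$ by (P1), and $U$ is a continuous solution. It is admissible in~\eqref{e.uep}, and by (P1) it lies above every admissible function. Thus $U=u^\ep$.
\end{proof}

\subsection{Homogenization}

It remains to run the perturbed test function argument. As in~\cite{AS1,AT1}, a factor $\lambda$ close to one makes up for the lack of uniform gradient bounds.

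\begin{proof}[{\bf Proof of Theorem~\ref{t.main}}]
Let $\overline u$ and $\underline u$ be the upper and lower half-relaxed limits of $u^\ep$ on $\Rd\times[0,\infty)$ as $\ep\to0$. We show that they are a subsolution and a supersolution of~\eqref{e.hom}, and then compare them.

\smallskip

\emph{Step 1.} Bounds and initial values. By~\eqref{e.conv}, $z^\ep$ converges locally uniformly to the constant $\bar z:=\Lambda_1-\barH(0)$. Let $L>0$. Since $z^\ep\geq0$ and $\rho_0$ tends to infinity at infinity, the supremum in the definition of $V_+$ converges to $\sup(g-L\rho_0)-2\bar z$. Lemma~\ref{l.wp} therefore gives, for all $(x_0,t)$,
\begin{equation*}
\inf_{\Rd}(g+L\rho_0)-k(L)t\leq\underline u(x_0,t)\leq\overline u(x_0,t)\leq\sup_{\Rd}(g-L\rho_0)+2(e^t-1)\bar z+k(L)t.
\end{equation*}
Thus $\underline u$ and $\overline u$ are bounded on each strip $\Rd\times[0,T]$. Taking $t=0$ and $L\to\infty$ shows that both equal $g$ at $t=0$.

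\smallskip

\emph{Step 2.} The perturbed test function. Let $\psi$ be smooth, $x_0\in\Rd$, $t_0>0$ and $p:=D\psi(x_0,t_0)$, and suppose that
\begin{equation*}
\eta:=\psi_t(x_0,t_0)+\barH(p)\neq0.
\end{equation*}
Choose $\lambda>0$ so that $\lambda-1$ has the sign of $\eta$, and so close to $1$ that
\begin{equation}\label{e.sign}
\psi_t(x_0,t_0)+\lambda\barH(p)+(1-\lambda)k(|p|+1)\quad\mbox{has the sign of }\eta.
\end{equation}
With $w^\ep=w^\ep(\cdot,p)$ and $\phi:=(\psi-\lambda p\cdot x)/(1-\lambda)$, define
\begin{equation*}
\psi^\ep:=\psi+\lambda\big(w^\ep+\barH(p)\big)=\lambda\big(p\cdot x+w^\ep+\barH(p)\big)+(1-\lambda)\phi.
\end{equation*}
Then $\psi^\ep\to\psi$ locally uniformly by~\eqref{e.conv}. Let $Q_r:=B_r(x_0)\times(t_0-r,t_0+r)$. Since $D\phi(x_0,t_0)=p$, it follows from~\eqref{e.k} that $F^\ep[\phi]\leq k(|p|+1)$ in $Q_r$ when $r$ and $\ep$ are small. By~\eqref{e.pert} and~\eqref{e.macro}, the function
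\begin{equation*}
\psi_t-\lambda w^\ep+(1-\lambda)k(|p|+1)
\end{equation*}
is then a lower bound for $\psi^\ep_t+F^\ep[\psi^\ep]$ in $Q_r$ if $\eta>0$, and an upper bound if $\eta<0$. For small $r$ and $\ep$ it has the sign of $\eta$ in $Q_r$, by~\eqref{e.conv} and~\eqref{e.sign}. So $\psi^\ep$ is a supersolution of~\eqref{e.VHJ} in $Q_r$ if $\eta>0$, and a subsolution if $\eta<0$.

\smallskip

\emph{Step 3.} The limit equation. Suppose that $\overline u-\psi$ has a strict local maximum, equal to zero, at $(x_0,t_0)$, and that $\eta>0$. Fix $r$ small. By compactness, there is $\theta>0$ such that $u^\ep\leq\psi^\ep-\theta$ on $\partial Q_r$ for all small $\ep$. Step~2 and (P1) extend this inequality to $Q_r$. In the limit we get $\overline u(x_0,t_0)\leq\psi(x_0,t_0)-\theta$, a contradiction. Hence $\overline u$ is a subsolution of~\eqref{e.hom}.

Likewise, if $\underline u-\psi$ has a strict local minimum, equal to zero, at $(x_0,t_0)$ and $\eta<0$, then $u^\ep\geq\psi^\ep+\theta$ on $\partial Q_r$ and hence in $Q_r$, which is again impossible. So $\underline u$ is a supersolution.

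\smallskip

\emph{Step 4.} Conclusion. A convex function obeying~\eqref{e.Hbar} satisfies \eqref{e.convex}--\eqref{e.Hp} with suitable constants. Thus (P1), with $\sigma=0$, applies to~\eqref{e.hom} and gives $\overline u\leq\underline u$. The two limits therefore coincide with a continuous solution $u$ of~\eqref{e.hom} which is bounded on strips, and such a solution is unique by (P1). The equality of the half-relaxed limits means that $u^\ep\to u$ locally uniformly in $\Rd\times[0,\infty)$. Since $\Omega_0$ does not depend on $g$, the proof is complete.
\end{proof}

\end{document}
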